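# A Subadditive Converse for Minimum Entropy Couplings and Functional Representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** A functional representation writes $X$ as a function of $Y$ and a seed $Z$ independent of $Y$. Minimizing the entropy of the seed amounts to finding a minimum entropy coupling of the conditional laws of $X$. This paper strengthens the information spectrum converse of Shkel and Yadav for these problems to a converse that is asymptotically exact. If all conditional probabilities are at most $\delta$, it determines the optimal information tail within $O(\delta\log^2(1/\delta))$ and the minimum Shannon entropy within $O(\delta\log^3(1/\delta))$, for any number of marginals. We also quantify the loss in the earlier converse. For two marginals, its worst-case loss is exactly $(2-3/\sqrt5)\log_2\frac{1+\sqrt5}{2}\approx0.457$ bits; the previous upper bound was $0.53$. For arbitrarily many marginals and $\delta\to0$, it lies between $0.611$ and $0.642$ bits; the previous upper bound was $1.22$.

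## I. Introduction

### A. Functional Representation Lemma

For every pair $(X,Y)$ there is a seed $Z$, independent of $Y$, such that $(Y,Z)$ determines $X$ [5]. The least entropy of such a seed is used in entropic causal inference [6] and in secure compression [9]. Shkel and Yadav [1] bounded it from below by showing that the information of $Z$ stochastically dominates the information of each conditional law of $X$.

### B. Minimum Entropy Coupling

The same quantity is the least joint entropy of a coupling of these conditional laws [6], [8]. Computing it is NP-hard [10]. Early lower bounds used majorization [7]. They were improved in [1] and, independently, by the profile method of Compton et al. [2]. Later work has given Rényi guarantees [11] and approximation schemes [4], [3].

The converse of [1] uses the fact that a mass of $Z$ cannot exceed the mass it helps to form. It ignores the requirement that the masses add up exactly. We capture that requirement with subadditive functions, and prove that for small masses essentially nothing else is missing.

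Section II gives definitions and earlier results. Section III states the converse and its tightness. Section IV compares it with the known bounds. The proofs are in Section V and the Appendix.

## II. Preliminaries

### A. Notations

We write $\log$ for the base-two logarithm, $U_n$ for the uniform PMF on $n$ points, and $\imath_Z(z)=\log(1/P_Z(z))$. A PMF is identified with the multiset of its positive masses. For a countable multiset $Q$ of positive numbers, let $\langle f,Q\rangle=\sum_{q\in Q}f(q)$. With
$$f_t(s)=s\,\mathbf 1\{s<2^{-t}\},\qquad h(s)=s\log(1/s),$$
we have $\langle f_t,P_Z\rangle=\mathbb P[\imath_Z(Z)>t]$ and $\langle h,P_Z\rangle=H(Z)$.

We say that $Q$ *refines* $P$ if $Q$ can be divided into groups whose sums are the members of $P$.

### B. Problem Formulation

Let $\mathcal X$ and $\mathcal Y$ be finite, with every $y$ of positive probability. Put $m=|\mathcal Y|$ and $P_y=P_{X|Y=y}$. A *representation* is a discrete $Z$, independent of $Y$, with $X=\xi(Y,Z)$ for some function $\xi$. Then
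$$P_y(x)=\sum_{z:\,\xi(y,z)=x}P_Z(z).\tag{1}$$
So the laws of representations are exactly the common refinements of the $P_y$. Let $H_\alpha^\star$ be the infimum of the Rényi entropy $H_\alpha(Z)$ over representations, and let $H^\star=H_1^\star$.

The *greedy algorithm* [6] acts on finite multisets with equal sums. It selects a largest member of each, outputs the least of the selected values, subtracts it from each selected member, and repeats. Its outputs are nonincreasing and form a common refinement.

### C. Prior Work

The main theorem of [1] states that every representation satisfies
$$\mathbb P[\imath_Z(Z)>t]\ge G(t):=\max_y\langle f_t,P_y\rangle,\qquad t\ge0.\tag{2}$$
Let $\Phi_1(v)=v$, and let $\Phi_\alpha(v)=\frac1{1-\alpha}\log(1+(1-\alpha)v\ln2)$ for $\alpha\neq1$. It is deduced in [1] that
$$H_\alpha^\star\ge H_\alpha(Q^*)\ge K_\alpha:=\Phi_\alpha\Big(\int_0^\infty2^{(1-\alpha)t}G(t)\,dt\Big),\tag{3}$$
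where $Q^*$ minimizes $H_\alpha$ among the PMFs satisfying (2). The bound $H_\alpha(Q^*)$ also dominates the majorization bound of [7].

By analyzing the greedy algorithm, Compton et al. [2] proved
$$H^\star-K_1\le\frac{\log e}{e}\approx0.53\quad(m=2),\qquad H^\star-K_1\le\frac{1+\log e}{2}\approx1.22\quad(\text{all }m).\tag{4}$$

The closest recent work is Wang's approximation scheme for arbitrary $m$ [3], which runs in time $2^{\tilde O(\varepsilon^{-2})}$ times a polynomial for Shannon entropy. It treats small masses by rounding a configuration linear program. The converse below is dual to a program of that kind, and the idea that such a relaxation is accurate for small masses is already in [3]. Theorem 2 uses a different rounding to obtain a nearly optimal error rate, and also covers tails. To our knowledge, that rate and Theorems 3 and 4 are new.

Subadditive duality itself is classical in integer programming and bin packing [12], [13].

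## III. Main Results

### A. Subadditive Converse

**Definition 1.** A *test function* is a bounded Borel function $\psi:[0,1]\to\mathbb R$ such that $\psi(0)=\psi(0+)=0$ and $\psi(a+b)\le\psi(a)+\psi(b)$ whenever $a+b\le1$. For $f:[0,1]\to[0,\infty)$, let
$$L(f)=\sup\Big\{\sum_y\langle\psi_y,P_y\rangle:\ \text{each }\psi_y\text{ is a test function and }\sum_y\psi_y\le f\Big\}.$$

If $\psi(s)/s$ is nonincreasing, then $\psi$ is subadditive. In particular, $f_t$ is a test function.

**Theorem 1.** *Every representation $Z$ and every test function $\psi$ satisfy*
$$\langle\psi,P_Z\rangle\ge\max_y\langle\psi,P_y\rangle.\tag{5}$$
*Consequently $\langle f,P_Z\rangle\ge L(f)$ for every $f\ge0$. In particular,*
$$\mathbb P[\imath_Z(Z)>t]\ge L(f_t)\ge G(t),\qquad t\ge0.$$

The converse (2) is the case $\psi=f_t$ of (5). It can miss the optimal tail by almost $1/2$, even when all masses are small (Example 1). The new converse has no such defect.

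**Theorem 2.** *There is an absolute constant $C$ such that, whenever $\delta:=\max_{x,y}P_y(x)\le1/2$,*
$$L(f_t)\le\inf_Z\mathbb P[\imath_Z(Z)>t]\le L(f_t)+C\delta\log^2(1/\delta)\quad\text{for all }t\ge0,$$
$$L(h)\le H^\star\le L(h)+C\delta\log^3(1/\delta).$$

The constant does not depend on $m$ or $|\mathcal X|$. The error term for entropy is optimal up to its logarithmic factor (Example 3).

### B. Lower Bounds on Shannon and Rényi Entropy

For $\alpha\in(0,\infty)$, put
$$h_\alpha(s)=\int_0^\infty2^{(1-\alpha)t}f_t(s)\,dt,\qquad L_\alpha=\Phi_\alpha(L(h_\alpha)).$$
Then $h_1=h$, $L_1=L(h)$, and $H_\alpha(Q)=\Phi_\alpha(\langle h_\alpha,Q\rangle)$.

**Corollary 1.** *Let $\mathcal F'$ be the set of PMFs that satisfy (5) for all test functions. Then*
$$H_\alpha^\star\ge\inf_{Q\in\mathcal F'}H_\alpha(Q)\ge\max\{L_\alpha,H_\alpha(Q^*)\},\qquad L_\alpha\ge K_\alpha.$$

*Proof.* By Theorem 1, $\mathcal F'$ contains the law of every representation. Each $Q\in\mathcal F'$ satisfies (2) and $\langle h_\alpha,Q\rangle\ge L(h_\alpha)$. Since $\Phi_\alpha$ is increasing, the first chain follows.

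Next, partition $[0,\infty)$ into Borel sets $T_y$ on which $y$ attains the maximum in (2). The test functions $\psi_y=\int_{T_y}2^{(1-\alpha)t}f_t\,dt$ sum to $h_\alpha$. Their value in Definition 1 is the integral in (3). ∎

## IV. Comparison of Lower Bounds

### A. Analytical Comparison

Let $\varphi=(1+\sqrt5)/2$, and put
$$\beta=\log\varphi=0.69424\ldots,\qquad\gamma=\frac{2+\varphi^{-2}}{1+\varphi^2}\,\beta=\Big(2-\frac3{\sqrt5}\Big)\beta=0.45706\ldots$$

**Theorem 3.** *Let $m=2$.*

1. *For all marginals, the greedy output has entropy at most $K_1+\gamma$. Hence $K_1\le L_1\le H^\star\le K_1+\gamma$.*
2. *For the marginals $U_k,U_n$ with $n/k\to1+\varphi^{-2}$, we have $K_1=H(Q^*)=\log n$, while both $L_1-\log n$ and $H^\star-\log n$ tend to $\gamma$.*

Thus $\gamma$ is the exact worst-case loss of both bounds in (3), and the new converse recovers all of it on this family. As we recall, uniform marginals of Fibonacci and Lucas sizes already appear among the examples for the greedy algorithm in [2], so we claim no credit for the choice of family.

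For many marginals, put
$$\gamma_-=\log e\int_0^1\frac{dz}{1+z-\ln z}\approx0.611,\qquad\gamma_+=\frac{53+2\ln7}{128}\log e<0.642.$$

**Theorem 4.**

1. *For any number of marginals, $L_1\le K_1+\gamma_+$. Hence $H^\star\le K_1+\gamma_++C\delta\log^3(1/\delta)$ when $\delta\le1/2$.*
2. *For the family $\{U_k:n/2\le k\le n\}$, we have $K_1=H(Q^*)=\log n$ and $\liminf_n(L_1-\log n)\ge\gamma_-$.*

Both theorems are proved in the Appendix.

### B. Numerical Comparison

**Example 1 (Tails).** Take $U_k,U_n$ with $k<n<2k$, and let $t=\log n$. Then $G(t)=0$. The test functions
$$\psi_1(s)=s-\lfloor ns\rfloor/n,\qquad\psi_2(s)=-s\,\mathbf 1\{s>1/n\}$$
have sum at most $f_t$, so $L(f_t)\ge1-k/n$. The greedy output attains this value.

**Example 2 (Shannon entropy).** For $U_2,U_3$, both bounds in (3) equal $\log3\approx1.585$. Take
$$\psi_1(s)=\operatorname{dist}(s,\tfrac13\mathbb Z),\qquad\psi_2(s)=s\log3-3s\,\mathbf 1\{s>1/3\}.$$
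On $[0,1/3]$ their sum interpolates $h$ at $0,\frac16,\frac13$, and afterwards it is negative. Thus $L_1\ge\log3+\frac13\approx1.918$. This is the entropy of the common refinement $(\frac13,\frac13,\frac16,\frac16)$, so the new bound is exact.

**Example 3 (The rate in Theorem 2).** Let $P_1=U_n$. In units of $1/(30n)$, let $P_2$ have $n-2$ masses equal to $30$, together with $15,10,10,6,6,6,6,1$. These sizes come from a standard cutting-stock example.

Each size divides $30$, so $\langle\psi,P_1\rangle\le\langle\psi,P_2\rangle$ for every test function. Hence $L_1=H(P_2)$. However, no group containing $15$ sums to $30$, so every coupling splits some mass of $P_2$. By concavity, some optimal coupling is a vertex of the transportation polytope, and its entries are whole units. A split into whole units adds at least $2/(30n)$ bits. Therefore $H^\star-L_1\ge\delta/15$.

### C. Concluding Remarks

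Three questions remain. The exact constant between $\gamma_-$ and $\gamma_+$ is not determined here. Theorem 4 improves the second bound in (4) only when $\delta$ is small. Finally, the converse holds for all Rényi orders in $(0,\infty)$, but we prove its tightness only for tails and Shannon entropy.

## V. Proofs of Theorems 1 and 2

### A. Proof of Theorem 1

With $k=\lfloor1/s\rfloor$, subadditivity gives $k\psi(s)\ge\psi(ks)$. Hence $\psi(s)\ge-2\|\psi\|_\infty s$. So $\langle\psi,P_Z\rangle$ is well defined in $(-\infty,\infty]$ and may be rearranged.

If $p=\sum_is_i\le1$, then $\psi(p)\le\sum_{i\le k}\psi(s_i)+\psi(\sum_{i>k}s_i)$, and the last term tends to zero. Applying this to (1) and summing over $x$ proves (5).

If $\sum_y\psi_y\le f$, it follows that
$$\langle f,P_Z\rangle\ge\sum_y\langle\psi_y,P_Z\rangle\ge\sum_y\langle\psi_y,P_y\rangle.$$
Taking one $\psi_y$ equal to $f_t$ and the others zero gives $L(f_t)\ge G(t)$. ∎

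### B. Proof of Theorem 2

We express partitions through binary cuts, as in [14], and round them by a discrepancy argument, as in [15], [16]. Two lemmas are needed, both proved in the Appendix.

**Lemma 1.** *Suppose each element $e$ of a finite set has a weight $\nu_e\ge0$ and belongs to at most three ordered lists. The weights can be rounded to nonnegative integers so that, in every list of total weight at most $W$, every initial sum changes by $O(\log^2(W+2))$.*

**Lemma 2.** *Let the finite multisets $\tilde P_y$ all have sum $M$. Let $Q^+$ be countable, with sum $M+\epsilon<2M$ and members at most $\delta'\le1$. Suppose that, for each $y$, some sub-multiset of $Q^+$ refines $\tilde P_y$. Then the $\tilde P_y$ have a common refinement $Q$ such that, for $f=h$ and for every $f=f_t$,*
$$\langle f,Q\rangle\le\langle f,Q^+\rangle+(2\epsilon+\delta')\log e.$$

Fix $f=f_t$ or $f=h$; in the second case put $t=0$. The gap to be bounded is at most $1$ for $f_t$, and at most $1.23$ for $h$ by (4) and Corollary 1. So we may assume that $\delta$ is below a small absolute constant.

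**Step 1: Duality.** Let $\eta=2^{-t}/N$ with $N$ a large integer. Round every mass of every $P_y$ up to a multiple of $\eta$. Then add at most $|\mathcal X|$ masses $\eta$ to each multiset, so that the resulting $\tilde P_y$ share a sum $M\in[1,1+|\mathcal X|\eta]$. For large $N$, we have $M\le2$ and all masses are at most $\delta'=2\delta<1/e$.

Consider the following linear program. For each $y$ and each member of $\tilde P_y$, choose a random partition into multiples of $\eta$. Require that the expected total number $n(s)$ of parts of size $s$ be the same for all $y$. Minimize $\sum_sn(s)f(s)$. Here $s$ ranges over $\eta,2\eta,\ldots,\lceil1/\eta\rceil\eta$.

The program is feasible and bounded. Fix an optimal solution, with value $V$. Duality gives multipliers $w_y(s)$ with $\sum_yw_y(s)=f(s)$ and
$$V=\sum_y\langle\psi_y,\tilde P_y\rangle,\qquad\psi_y(p):=\min_{p=s_1+\cdots+s_k}\sum_iw_y(s_i),\qquad\psi_y(0):=0.$$
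On the grid, each $\psi_y$ is subadditive and $\sum_y\psi_y\le f$.

Extend $\psi_y$ by linear interpolation. The function $\psi_y(a)+\psi_y(b)-\psi_y(a+b)$ is affine on each triangle cut out by the lines $a,b,a+b\in\eta\mathbb Z$, and is nonnegative at the vertices. So $\psi_y$ is a test function. The inequality $\sum_y\psi_y\le f$ persists, because $h$ is concave and the jump of $f_t$ is at a grid point.

Subadditivity and linearity on $[0,\eta]$ give $\langle\psi_y,\tilde P_y\rangle\le\langle\psi_y,P_y\rangle+(M-1)\psi_y(\eta)/\eta$. Summing over $y$,
$$V\le L(f)+|\mathcal X|f(\eta).\tag{6}$$

**Step 2: A common multiset.** Let $Q_0$ have exactly $\lfloor\sum_{s'\ge s}n(s')\rfloor$ members of size at least $s$, for every $s$. Summation by parts bounds $\langle f,Q_0\rangle-V$ by the total decrease of $f$ on $[0,\delta']$. Hence $\langle f,Q_0\rangle\le V+\delta'$. The same argument, applied to $s\mapsto s$, shows that $Q_0$ has sum at most $M$.

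**Step 3: Binary cuts.** Fix $y$. Express each partition as a binary tree whose leaves are the parts, as follows. At a node of size $p$ containing at least two parts, split off a single part of size at least $p/3$ if there is one. Otherwise, collect parts until their sum first reaches $p/3$, and split off that group. Every non-leaf child then has at most $2/3$ of the size of its parent.

Let $I_j=(2^{-j-1},2^{-j}]$. A path from a root to a leaf has at most three nodes with size in $I_j$. Such nodes therefore have total size at most $3M$, and there are at most $12\cdot2^j$ of them.

Let $\nu_{a,b}$ be the expected number of cuts of a parent $a+b$ into children $(a,b)$. Counting the nodes of size $s$ in two ways gives, in expectation,
$$\#\{\text{roots of size }s\}+\#\{\text{children of size }s\}=n(s)+\#\{\text{parents of size }s\}.\tag{7}$$

For each $j$ and each of the three roles (parent, first child, second child), list the cut types whose piece in that role lies in $I_j$. Order each list by decreasing size of that piece. Round the $\nu_{a,b}$ by Lemma 1.

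Call the members of $\tilde P_y$ and the children of the rounded cuts *supplies*. Call the members of $Q_0$ and the parents of the rounded cuts *demands*. By (7), for every $u$ the numbers of supplies and demands in $I_j\cap[u,\infty)$ differ by at most a positive integer $D_j=O(j^2)$. There are at most $N_j=O(2^j)$ supplies in $I_j$. We choose the integers $D_j$ and $N_j\ge4D_j$ to depend only on $j$.

List the supplies $\sigma_i$ and the demands $\tau_i$ in $I_j$ in decreasing order, padded with zeros. Then
$$\sigma_i\ge\tau_{i+D_j}\ge\sigma_{i+2D_j}.$$
Assign $\tau_{i+D_j}$ to $\sigma_i$, and call their difference *waste*. By telescoping, the waste from $I_j$ has sum at most $W_j=2D_j2^{-j}$. It consists of at most $N_j$ pieces.

Now start from the members of $\tilde P_y$, and trim each to its assigned demand. If that demand is a parent, perform its cut and treat the two children in the same way. Sizes strictly decrease, and no supply or demand is used twice. So $\tilde P_y$ is refined by some members of $Q_0$ together with some waste pieces.

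**Step 4: Common waste.** We use geometric splitting, in the spirit of [8]. For each $I_j$ meeting $(0,\delta']$, let $\omega_j=W_j/N_j\le\delta'$. Add to $Q_0$ exactly $N_j$ copies of each of $\omega_j,\omega_j/2,\omega_j/4,\ldots$. The resulting multiset $Q^+$ does not depend on $y$.

A waste piece $v$ from $I_j$ is the sum of $\lfloor v/\omega_j\rfloor$ copies of $\omega_j$ and at most one copy of each smaller term. There are enough copies for all the waste. Hence $Q^+$ contains a refinement of each $\tilde P_y$.

The added members have sum $\sum_j2W_j=O(\delta\log^2(1/\delta))$. This bounds both their $f_t$-cost and the excess $\epsilon$ in Lemma 2. Their $h$-cost is
$$\sum_j2W_j\big(1+\log(1/\omega_j)\big)=\sum_jO(j^32^{-j})=O(\delta\log^3(1/\delta)).$$
Lemma 2 now gives a common refinement of the $\tilde P_y$ whose cost exceeds $V$ by at most the claimed error.

**Step 5: The limit.** Merge members of this refinement that lie in the same group for every $y$. The cost does not increase, since $f(s)/s$ is nonincreasing. The result is an array of fixed size $(2|\mathcal X|)^m$ with marginals $\tilde P_y$.

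As $N\to\infty$, a subsequence of these arrays converges to a coupling of the $P_y$. Since $f$ is lower semicontinuous and $f(\eta)\to0$, (6) gives the upper bounds. The lower bounds are Theorem 1. ∎

## Appendix

### A. Proofs of Lemmas 1 and 2

*Proof of Lemma 1.* Subtract integer parts, so that all weights lie in $[0,1)$. Cut a list of weight at most $W$ into at most $W+1$ consecutive blocks, each of weight less than $2$. The dyadic intervals of blocks have $d=1+\lceil\log(W+1)\rceil$ levels.

Form a matrix with one row for each dyadic interval of each list. The row is the indicator of that interval, divided by that list's $d$. All column sums are at most $3$.

Now apply the argument of [15]. Call a row *active* if its entries on the nonintegral coordinates sum to more than $3$. There are fewer active rows than nonintegral coordinates. So we can move those coordinates within $[0,1]$, preserving every active row, until another becomes integral. Repeat until all are integral. Once a row is inactive, its value changes by at most $3$.

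Each dyadic interval thus changes by at most $3d$. An initial segment consists of at most $d$ such intervals and part of one block. Its error is at most $3d^2+3d+2$. ∎

*Proof of Lemma 2.* A related common-deletion argument appears in [3]. Assume $\epsilon>0$, since otherwise $Q=Q^+$ works. Let $R$ be the shortest initial segment of $Q^+$, in decreasing order, with sum $\rho\ge2\epsilon$. Then $R$ is finite and $\rho\le2\epsilon+\delta'$.

Fix $y$. The members of $Q^+$ unused in the refinement of $\tilde P_y$ have sum $\epsilon$. Let $\epsilon'$ be the part of this sum lying in $R$. Deleting $R$ leaves holes of total size $\rho-\epsilon'\ge2(\epsilon-\epsilon')$.

Insert the unused members outside $R$ into these holes, in decreasing order, wherever they fit. Suppose a member $q$ fits nowhere. Every hole has size at least $q$, so each already contains a member at least $q$ and has free space less than $q$. Every hole is then more than half full, which is impossible.

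So $Q^+\setminus R$ is placed for every $y$, and the free spaces sum to $\rho-\epsilon$. Refine these free spaces jointly by the greedy algorithm, and add its outputs to obtain $Q$. The bound for $f_t$ follows.

For $h$, we use the remaining-mass argument of [2]. When the first output of size at most $u$ is produced, some marginal has all its remaining spaces at most $u$. The outputs of size at most $u$ therefore have sum at most $\sum_{q\in R}\min(q,u)$. So the total $h$-cost of the outputs is at most
$$\log e\int_0^1\sum_{q\in R}\min(q,u)\frac{du}{u}=\langle h,R\rangle+\rho\log e.\qquad∎$$

### B. Proof of Theorem 3

For $x\ge1$, let $g=\min\{g_1,g_2,g_3,g_4\}$, where
$$g_1=\gamma,\qquad g_2=\beta/x,\qquad g_3=\beta x-\log x,\qquad g_4=\gamma(1+x)-\log x.$$
For $0<x<1$, let $g(x)=g(1/x)+\log(1/x)$. We interpret $\ell g(\ell)$ as zero at $\ell=0$.

**Lemma 3.** *If $s\ge1$, $\ell\ge0$, $a=s+\ell$ and $0<a'\le a$, then*
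$$\ell g(\ell)\le a\,g(a)+s\,[g(a'/s)-g(a')].\tag{8}$$

*Proof.* We first describe $g$.

- The difference $g_3-g_2$ is convex in $\ln x$ on $x\ge1$ and vanishes at $1$ and $\varphi$. So $g_3\ge g_2$ for $x\ge\varphi$. Also, $g_3$ decreases on $[1,\varphi]$, and $g_3(\sqrt2)=0.4818\ldots>\gamma$.
- The difference $k=g_4-g_2$ is convex on $[1,\infty)$, with $k(2.4)=0.0017\ldots$, $k(\varphi^2)=0$ and $k'(\varphi^2)=0.00728\ldots$. So $g_4<g_2$ only within $(2.4,\varphi^2)$. On that interval $g_4$ decreases, and
$$xg_4(x)\ge\beta-0.02(\varphi^2-x)>0.689.\tag{9}$$

It follows that $g$ is positive and nonincreasing on $[1,\infty)$, and equals $\gamma$ on $[1,\sqrt2]$. Each $g_i(x)+\log x$ increases on $[1,\infty)$, so $g$ is nonincreasing on $(0,1]$ as well. The bracket in (8) is therefore nonnegative.

Put $p(x)=\beta x^2-x\log x$. For every $\ell\ge0$,
$$\ell g(\ell)\le\min\{\gamma(1+\ell),\ \beta,\ p(\ell)\}.\tag{10}$$
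For $\ell\ge1$ these bounds come from $g_1,g_2,g_3$, respectively. For $\ell<1$ they come from $g_4,g_3,g_2$.

*Case 1: $g(a)$ equals $g_1(a)$ or $g_2(a)$.* Since $a\ge1+\ell$, (10) gives (8).

*Case 2: $g(a)=g_3(a)$.* Then $a>\sqrt2$, and $p$ is convex and increasing on $[\sqrt2,\infty)$. If $1+\ell\le\sqrt2$, then $\ell g(\ell)\le\gamma\sqrt2\le p(a)$. Otherwise,
$$\ell g(\ell)\le p(\ell)\le p(1+\ell)\le p(a).$$
The middle step says that $(1+\ell)\log(1+\ell)-\ell\log\ell\le\beta(1+2\ell)$. This is Gibbs' inequality for the PMFs $(1,\ell)/(1+\ell)$ and $(\varphi^{-1},\varphi^{-2})$.

*Case 3: $g(a)=g_4(a)<g_2(a)$.* Then $2.4<a<\varphi^2$, $\ell<\varphi$, and (9) applies.

- Suppose $\ell\ge\sqrt2$. Since $p(\varphi)=\beta$ and $p(\sqrt2)<0.682$, convexity gives $p(\ell)\le\beta-0.02(\varphi-\ell)$. Now use $\varphi-\ell\ge\varphi^2-a$.
- Suppose $0.7\le\ell\le\sqrt2$. Then $\ell g(\ell)\le\gamma\ell+\max\{h(\ell),0\}<0.681$.
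- Suppose $\ell<0.7$. Then $s>1.7$ and $a'/s<\sqrt2$. The bracket in (8) is at least $\gamma-\beta/\varphi$ if $a'\ge\varphi$, at least $\log(1.7/\varphi)$ if $1\le a'\le\varphi$, and at least $\log1.7-\gamma$ if $a'\le1$. All three exceed $0.02$, so the right side of (8) exceeds $\beta$. ∎

Define the symmetric cost
$$c(a,b)=\log\frac1b+g\Big(\frac ab\Big)=\log\frac1{\min(a,b)}+g\Big(\frac{\max(a,b)}{\min(a,b)}\Big).$$

**Lemma 4.** *Let $A,B$ be finite multisets with equal sums, and let $\Gamma$ be their greedy output. Every nonnegative matrix $\pi$ with row sums $A$ and column sums $B$ satisfies*
$$\langle h,\Gamma\rangle\le\sum_{a\in A,\,b\in B}\pi(a,b)\,c(a,b).$$

*Proof.* It suffices to give the members prices $\lambda(a),\mu(b)$ such that
$$\lambda(a)+\mu(b)\le c(a,b)\ \text{ for all }a,b,\qquad\langle h,\Gamma\rangle=\sum_Aa\lambda(a)+\sum_Bb\mu(b).$$
We use induction on $|A|+|B|$. If $A=B=\{s\}$, take $\lambda=0$ and $\mu=\log(1/s)$.

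Otherwise, let $a\in A$ and $s\in B$ be the largest members. By symmetry, assume $\ell=a-s\ge0$. One greedy step removes $s$ and replaces $a$ by $\ell$, giving smaller multisets $A',B'$. If $\ell=0$, omit it and all terms involving it. Take prices for $A',B'$, and set
$$\mu(s)=\min_{a'\in A'}[c(a',s)-\lambda(a')],\qquad a\lambda(a)=\ell\lambda(\ell)+h(s)-s\mu(s).$$
The required identity holds, and so do the inequalities on $A'\times B$.

Let $a'$ attain the minimum, and let $b\in B$. Then $\mu(b)-\mu(s)\le c(a',b)-c(a',s)$, so
$$\begin{aligned}a[\lambda(a)+\mu(b)]&\le\ell c(\ell,b)+h(s)+s[c(a',b)-c(a',s)]\\&=a\log(1/b)+\ell g(\ell/b)-s[g(a'/s)-g(a'/b)]\\&\le a\,c(a,b).\end{aligned}$$
The last step is Lemma 3 with all sizes divided by $b$. It applies because $b\le s$ and $a'\le a$. ∎

*Proof of part 1.* Let $\pi$ couple the two marginals so that their informations $\imath_1,\imath_2$ are comonotone. Then $\mathbb P[\max(\imath_1,\imath_2)>t]=G(t)$. Since $g\le\gamma$ on $[1,\infty)$, Lemma 4 gives
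$$H(\Gamma)\le\mathbb E\max(\imath_1,\imath_2)+\gamma=K_1+\gamma.\qquad∎$$

For part 2, call a nonnegative matrix *optimal* if it minimizes the sum of $h$ over its entries, given its row and column sums. Scaling preserves optimality.

**Lemma 5.** *Suppose an optimal matrix has all column sums $1$ and all row sums $a>1$. If $r=a-\lfloor a\rfloor\in(0,5/8]$, then each row has $\lfloor a\rfloor$ entries equal to $1$.*

*Proof.* We begin with a standard exchange: a largest entry $s$ of an optimal matrix is the only positive entry in its row or in its column. Otherwise, let $s'$ and $s''$ be other positive entries in that row and column. Subtract $\theta=\min(s',s'')$ from both, and add $\theta$ to $s$ and to the opposite corner. The emptied entry pays for the opposite corner, by subadditivity of $h$. The other two changes strictly lower the cost, by strict concavity.

Delete the columns containing a $1$. The remaining matrix is optimal, and its row sums lie in $\{r,r+1,\ldots\}$. Its largest entry is less than $1$, so by the exchange it equals $r$.

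Suppose some remaining row has sum $x\ge1+r$. Let $w\le r$ be its largest entry. Let $A$ consist of the other positive entries of this row, and $B$ of the other positive entries in the column of $w$. Erase $A$ and $B$, and replace $w$ by $1$. The column deficits are now $A$, and the row deficits are $B\cup\{x-1\}$. Fill them greedily. Merging the new entries with existing ones cannot increase the cost.

For $p\in A$ and $q\in B$, we have $p\le w$ and $q\le r$, so
$$c(p,q)\le\log\frac1p+\log\frac1q-\log\frac1r+\gamma,\qquad c(p,x-1)\le\log\frac1p+\frac{\beta w}{x-1}.$$
Since $B$ has sum $1-w$, Lemma 4 bounds the cost of the new entries by
$$\langle h,A\rangle+\langle h,B\rangle-(1-w)\big(\log(1/r)-\gamma\big)+\beta w.$$
Also $h(w)\ge w\log(1/r)$ and $h(1)=0$. The total cost has therefore fallen by at least
$$\log(1/r)-\gamma-(\beta-\gamma)w\ge\log\tfrac85-\gamma-\tfrac58(\beta-\gamma)>0.07.$$
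This contradicts optimality. ∎

*Proof of part 2.* The PMF $U_n$ satisfies (2) with equality, so $K_1=H(Q^*)=\log n$.

Put $a_0=n/k$, $r_i=a_i-\lfloor a_i\rfloor$ and $a_{i+1}=1/r_i$. Scale an optimal coupling by $n$. By Lemma 5, deleting its unit entries leaves an optimal matrix with row sums $r_0$ and column sums $1$. It carries a fraction $r_0/a_0$ of the mass. Transpose it, divide by $r_0$, and repeat. All rescaled entries are at most $1$, so the final remainder has nonnegative cost. Hence, if $r_0,\ldots,r_J\in(0,5/8]$,
$$H^\star-\log n\ge\sum_{i=0}^J\Big(\prod_{l=0}^i\frac{r_l}{a_l}\Big)\log\frac1{r_i}.$$

As $n/k\to1+\varphi^{-2}$, the sequence $(a_i)$ converges termwise to $(1+\varphi^{-2},\varphi^2,\varphi,\varphi,\ldots)$. The sequence $(r_i)$ converges termwise to $(\varphi^{-2},\varphi^{-1},\varphi^{-1},\ldots)$. Since $\varphi^{-1}<5/8$, every fixed $J$ is eventually allowed. Thus
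$$\liminf(H^\star-\log n)\ge\frac{\beta}{1+\varphi^2}\big(2+\varphi^{-3}+\varphi^{-5}+\cdots\big)=\gamma.$$
Part 1 gives the matching upper bound. The limiting ratio is irrational, so $\delta=1/k\to0$, and Theorem 2 transfers the limit to $L_1$. ∎

### C. Proof of Theorem 4

*Part 1.* The construction starts from the fact that uniformly distributed sizes can be packed without waste [17]. Let $\rho=1/7$, and let $B$ have density $2b$ on $(0,1)$. Let $W$ be the normalized mixture of

- the constant $1$, with weight $\rho$;
- $B$, with weight $1/2$;
- $uB$, with weight $(\rho-u)\,du$ for $0<u<\rho$.

The total weight is $(1+\rho)^2/2$, and integration gives
$$\mathbb E\log\frac1W=\frac{\frac12+2\rho^2+\rho^2\ln(1/\rho)}{(1+\rho)^2}\log e=\gamma_+.$$

We claim that every test function satisfies
$$\frac{\psi(p)}p\le\mathbb E\,\frac{\psi(vW)}{vW},\qquad0<v\le p\le1.\tag{11}$$
Replacing $p$ by $p/\lfloor p/v\rfloor$ can only increase the left side. So, after rescaling, assume $v=1$ and $p=1+r$ with $0\le r<1$. Subtract a linear function so that $\psi(p)=0$.

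Let $F(u)=2u^{-2}\int_0^u\psi=\mathbb E[\psi(uB)/(uB)]$. Pairing $s$ with $u-s$ gives $F(u)\ge\psi(u)/u$. Hence $F'(u)=\frac2u(\psi(u)/u-F(u))\le0$ almost everywhere. As $F$ is locally absolutely continuous, it is nonincreasing, and $F\ge F(p)\ge0$ on $(0,p]$.

Claim (11) now reads
$$\rho\psi(1)+\int_0^1\psi+\int_0^\rho(\rho-u)F(u)\,du\ge0.$$
For $r=0$, every term is nonnegative. For $r>0$, pairing $s$ with $1+r-s$ gives $\int_r^1\psi\ge0$. Also $\psi(1)\ge-\psi(r)\ge-rF(r)$. The three terms are therefore at least
$$-\rho rF(r),\qquad\tfrac12r^2F(r),\qquad(\rho r-\tfrac12r^2)F(r).$$
These sum to zero, which proves (11).

Let $T\ge0$ be independent of $W$, with $\mathbb P[T>t]=G(t)$, and put $S=2^{-T}W$. For each $y$, we can couple $T$ with $X_y\sim P_y$ so that $2^{-T}\le P_y(X_y)$. By (11), $\langle\psi_y,P_y\rangle\le\mathbb E[\psi_y(S)/S]$. If $\sum_y\psi_y\le h$, summing over $y$ gives
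$$\sum_y\langle\psi_y,P_y\rangle\le\mathbb E\log(1/S)=K_1+\gamma_+.$$
The bound on $H^\star$ follows from Theorem 2.

*Part 2.* As before, $K_1=H(Q^*)=\log n$. Let $Z$ be a representation and put $S=nP_Z(Z)$, so that $S\le1$. We average threshold inequalities of the type used in [18].

Fix $x\in[1,2]$ and $\sigma>x/2$. The masses of $Z$, scaled by $n$, can be divided into groups of sum $x'=n/\lceil n/x\rceil\in[x-4/n,x]$. A group has at most one member $s\ge\sigma$. If it has one, its other members are each at most $x-\sigma$ and sum to $x'-s$. Hence
$$\mathbb P[S\le x-\sigma]\ge\mathbb E\Big[\frac{x-S}{S}\mathbf 1\{S\ge\sigma\}\Big]-\frac8n.\tag{12}$$

For $0<z<1$, choose
$$\sigma(z)=\exp\Big(-\int_0^z\frac{dw}{1+w-\ln w}\Big),\qquad u(z)=z\sigma(z),\qquad x(z)=\sigma(z)+u(z).$$
Put $\kappa=\gamma_-\ln2$. Differentiation gives $u'=-(1-\ln z)\sigma'$ and $x'(z)=\sigma'\ln z\ge0$. So $\sigma$ decreases from $1$ to $e^{-\kappa}$, $u$ increases from $0$ to $e^{-\kappa}$, and $1\le x<2\sigma$. Thus (12) applies along this curve.

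For $s=\sigma(z_0)$, we have
$$\int_{z_0}^1(x(z)-s)\frac{u'(z)}{u(z)}\,dz=s(\kappa+\ln s).$$
Indeed, both sides vanish at $z_0=1$, and both have derivative $\sigma'(1+\kappa+\ln\sigma)$ in $z_0$.

Integrate (12) against $du/u$ over $1/n<u<e^{-\kappa}$. The expectation on its right side is at most $2u$, so the omitted range $u\le1/n$ contributes at most $2/n$. We obtain
$$\mathbb E\big(\ln\tfrac1S-\kappa\big)^+\ge\mathbb E\big(\kappa-\ln\tfrac1S\big)^+-\frac{2+8\ln n}{n}.$$
Therefore $H(Z)-\log n=\mathbb E\log(1/S)\ge\gamma_--o(1)$, uniformly in $Z$. Since $\delta\le2/n$, Theorem 2 gives the same lower limit for $L_1$. ∎
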